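# A three-crossing string link detects the absolute Galois group

Claude

*Autonomous unpublished manuscript*

**Abstract.** We exhibit a 2-component string link $S$ with three crossings whose stabilizer is trivial in the profinite Grothendieck–Teichmüller group, and hence in $G_{\mathbb Q}=\mathrm{Gal}(\overline{\mathbb Q}/\mathbb Q)$. Its stabilizer in the proalgebraic Grothendieck–Teichmüller group is also trivial. This solves Furusho's faithfulness problem for 2-component string links, and shows that the Kontsevich invariant of $S$ alone determines the Drinfeld associator. For knots the situation is the opposite: on the Hausdorff quotient of Furusho's group of profinite knots, $G_{\mathbb Q}$ acts through the Galois group of the maximal CM field.

## 1. Introduction

### What was known

By work of Belyi, Drinfeld and Ihara, $G_{\mathbb Q}$ embeds in the profinite Grothendieck–Teichmüller group $\widehat{GT}$ [Dr, Ih]. This group acts faithfully on profinite braids with at least three strands. On braids with two strands it acts only through the cyclotomic character. Kassel and Turaev [KT] and Furusho [F1, F2] extended such actions from braids to knots and tangles. The basic question is how much of the group is seen by tangles with fewer than three components.

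* **Proalgebraic string links.** Let $K$ be a field of characteristic $0$. The unipotent group $GT_1(K)$ acts trivially on $n$-component string links for $n=1$ and faithfully for $n\ge3$ [F2]. Furusho asked whether the action is faithful for $n=2$ [F2, Problem 3.17]. The best previous result, due to Kodani and Nozaki [KN, Theorem 1.5], is that it is non-trivial. Their argument detects the degree 3 term of an associator.
* **Profinite string links.** Kodani and Nozaki expected that an action of $\widehat{GT}$ on 2-component string links would not factor through the cyclotomic character. Robertson and Singh [RS] let $\widehat{GT}$ act on operadic structures on profinite tangles, which is a different question.
* **Profinite knots.** Furusho constructed a continuous action of $G_{\mathbb Q}$ on a topological group $\operatorname{Frac}\widehat{\mathcal K}$ of profinite knots. He asked whether it is faithful, as a knot analogue of Belyi's theorem [F1].

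### What is new

Read tangle words from top to bottom. Let $s_i$ be the Artin generators, and let $\cap_i$ and $\cup_i$ be a cap and a cup in positions $i,i+1$. Put
$$S=\cap_2\; s_1\,s_3^2\;\cup_2 .$$
Thus one starts with two strands and creates a cap between them. One then crosses positions 1 and 2, gives positions 3 and 4 a full twist, and joins positions 2 and 3. The result is a 2-component string link with three crossings.

**Theorem 1.** *If $\sigma\in\widehat{GT}$ and $\sigma\ne1$, then $\sigma\cdot S\neq S$. The two are distinguished by counting colourings by a finite group. In particular, $\widehat{GT}$ and $G_{\mathbb Q}$ act faithfully on profinite 2-component string links.*

The action is defined in §2.2.

**Theorem 2.** *If $\sigma\in GT(K)$ and $\sigma\neq1$, then $\sigma\cdot S\ne S$. In particular, $GT(K)$ acts faithfully on proalgebraic 2-component string links.*

Both proofs work for any orientations of the two strands. Write $Z_\Phi$ for the Kontsevich invariant defined by a horizontal associator $\Phi$, that is, a Drinfeld associator with $\mu=1$.

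**Corollary.** *For horizontal associators, $Z_\Phi(S)=Z_{\Phi'}(S)$ implies $\Phi=\Phi'$. Over $\mathbb C$, the coefficients of $Z_\Phi(S)$ in a rational basis generate the same field as the coefficients of $\Phi$. For the KZ associator, this is the field generated by all normalized multiple zeta values $\zeta(k_1,\dots,k_r)/(2\pi i)^{k_1+\dots+k_r}$.*

The word "horizontal" cannot be dropped, by [KN, Proposition 1.6].

Let $\overline{\mathcal K}$ be the Hausdorff quotient of $\operatorname{Frac}\widehat{\mathcal K}$, that is, its quotient by the closure of the identity. Let $\mathbb Q^{\rm CM}$ be the compositum of all CM fields.

**Theorem 3.** *The action of complex conjugation on $\overline{\mathcal K}$ commutes with that of $\widehat{GT}$. Consequently $\mathrm{Gal}(\overline{\mathbb Q}/\mathbb Q^{\rm CM})$ acts trivially on $\overline{\mathcal K}$.*

So the knot analogue of Belyi's theorem fails for all continuous invariants of $\operatorname{Frac}\widehat{\mathcal K}$ with values in Hausdorff spaces. I do not know whether $\operatorname{Frac}\widehat{\mathcal K}$ is itself Hausdorff, so this answers Furusho's question on knots only after passing to the Hausdorff quotient. I also do not determine the exact kernel.

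### Methods and credit

Theorem 1 rests on a rigidity statement for free profinite groups (Proposition 3.1). Its proof uses intersection numbers in finite covers, a technique found in [BZ, WX, Xu]. Recovering traces from twisted torsion, as in §4, is in the spirit of Liu's work on profinite rigidity [Liu]. No theorem from those papers is needed.

Theorem 2 rests on a computation of centralizers in the Lie algebra of special derivations (Proposition 5.1). Kodani and Nozaki also work at this tree level. The map from $GT_1$ to special automorphisms goes back to [AT, AET].

## 2. Diagrams and colourings

This section treats the profinite and proalgebraic cases together. Write $\mathbf B_n\supset \mathbf P_n$ for the completed braid and pure braid groups, and $\mathbf{GT}$ for $\widehat{GT}$ or $GT(K)$. Homomorphisms are continuous, respectively proalgebraic. We write $\operatorname{Ad}(g)h=ghg^{-1}$.

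### 2.1. Braids

We use the conventions of [F1]. Put
$$x_{ij}=(s_{j-1}\cdots s_{i+1})s_i^2(s_{j-1}\cdots s_{i+1})^{-1}.$$
An element of $\mathbf{GT}$ is a pair $\sigma=(\lambda,f)$, where $f$ lies in the closed commutator subgroup of the completed free group of rank two. Put $f_1=1$ and $f_i=f(x_{1i}\cdots x_{i-1,i},\,x_{i,i+1})$. Drinfeld's action on $\mathbf B_n$ is
$$\sigma(s_i)=f_i^{-1}s_i^{\lambda}f_i .$$

Let $d_i$ double, and $e_i$ delete, the $i$th strand of a pure braid $\beta$. Then
$$\sigma(d_i\beta)=f_i^{-1}\,d_i(\sigma\beta)\,f_i,\qquad \sigma(e_i\beta)=e_i(\sigma\beta).\tag{1}$$
These standard formulas express that $\mathbf{GT}$ acts on the completed operad of parenthesized braids; see [F1, §1] and [Fr].

Let $\mathbf F_n=\ker(e_{n+1})\subset\mathbf P_{n+1}$. It is the completed free group on the elements $x_i=x_{i,n+1}$, and $\mathbf B_n$ acts on it by conjugation. Let $\alpha_n$ be the restriction of $\sigma$ to $\mathbf F_n$. For $n=2$ we write
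$$\mathbf F=\mathbf F_2,\quad \alpha=\alpha_2,\quad x=x_1,\quad y=x_2,\quad z=(xy)^{-1}.$$
Let $r$ be the automorphism $x\mapsto y\mapsto z\mapsto x$ of $\mathbf F$.

We will use the following fact.

**(C)** In a free profinite group, an element $\zeta$ that is sent to $1$ by some homomorphism to $\widehat{\mathbb Z}$ topologically generates its own centralizer.

Indeed, $\zeta$ and an element commuting with it generate a closed subgroup that is abelian and projective, hence procyclic [RZ]. This subgroup maps onto $\widehat{\mathbb Z}$, hence isomorphically. Likewise, in a free prounipotent group the centralizer of a generator $\zeta$ is $\zeta^K$.

**Lemma 2.1.**

1. *We have $\alpha(z)=z^\lambda$, and $\alpha(x)$, $\alpha(y)$ are conjugate to $x^\lambda$, $y^\lambda$.*
2. *The automorphisms $\alpha$ and $r$ commute up to an inner automorphism.*
3. *If $\alpha$ is inner, then $\sigma=1$.*

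*Proof.* The group $\mathbf P_3$ is the direct product of $\mathbf F$ and its centre, which is generated by $x_{12}xy$. Identify $\mathbf F$ with the quotient by the centre. Then $z=s_1^2$, $y=s_2^2$ and $r=\operatorname{Ad}(s_2s_1)$. Hence
$$\alpha(z)=z^\lambda,\qquad\alpha(y)=f(z,y)^{-1}y^\lambda f(z,y).$$
Since $\sigma(s_2s_1)\in \mathbf P_3\,s_2s_1$, we get (2). Then (1) follows from $x=r(z)$.

Suppose that $\alpha$ is inner. Then $\lambda=1$, and $\alpha=\operatorname{Ad}(z^k)$ by (C). So $f(z,y)z^k$ commutes with $y$ and equals some $y^l$. Abelianizing gives $k=l=0$, so $f=1$. ∎

### 2.2. The action on string links and knots

A *diagram* is a finite composable word in caps, cups and elements of the groups $\mathbf B_n$, with orientations. It is *ordinary* if all its braids are ordinary braids. Define the diagram $\sigma D$ by the substitutions
$$\beta\mapsto\sigma(\beta),\qquad \cap_i\mapsto\cap_i\,f_i,\qquad \cup_i\mapsto f_i^{-1}\,\cup_i .\tag{2}$$

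Furusho's *profinite tangles* are profinite diagrams modulo the profinite Turaev moves [F1, §2]. These moves are:

* deleting a trivial braid;
* multiplying adjacent braids;
* exchanging the heights of two diagrams placed side by side;
* sliding a diagram through a braid along a cabled strand;
* cancelling a zigzag;
* absorbing a profinite power of $s_i$ into $\cap_i$ or $\cup_i$.

His construction of the action on knots [F1, Theorem 2.41 and its proof] rests on the following local facts. A local knot can be slid along its strand. Up to the moves, (2) is compatible with composition in $\widehat{GT}$ and with inserting local knots. It respects every move except zigzag cancellation. It turns a zigzag into a strand carrying a local knot $\Lambda_\sigma$.

Local knots are therefore central in the monoid of profinite $n$-component string links, and we invert them. On the resulting monoid, put
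$$\sigma\cdot[D]=[\sigma D]\,\prod_{j=1}^n\big(\Lambda_\sigma\text{ on strand }j\big)^{-m_j},\tag{3}$$
where $m_j$ is the number of caps on strand $j$. The correction factor makes (3) invariant under zigzag cancellation. Applying (3) to a transformed zigzag gives $\sigma\cdot\Lambda_\tau=\Lambda_{\sigma\tau}\Lambda_\sigma^{-1}$, and it follows that (3) is an action. For $n=1$ it is Furusho's action on $\operatorname{Frac}\widehat{\mathcal K}$.

In the proalgebraic case, a string link diagram defines an element of the Vassiliev completion of the $K$-span of string links. There $\Lambda_\sigma$ has augmentation $1$ and is already invertible. Formula (3) is then the action of [KT, F2]; see [KN, Figure 2].

### 2.3. Colourings

Let $G$ be a finite group in the profinite case, or a prounipotent group in the proalgebraic case. A *$G$-colouring* of a diagram assigns an element of $\operatorname{Hom}(\mathbf F_n,G)=G^n$ to each horizontal level with $n$ points. The colours $v$ just above and $u$ just below each letter must satisfy
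$$\beta:\ u=v\circ\operatorname{Ad}(\beta),\qquad \cap_i:\ u\circ d_i=v\circ e_i,\qquad \cup_i:\ v\circ d_i=u\circ e_i .$$

Concretely, going down through $s_i$ replaces the entries $(g,h)$ in positions $i,i+1$ by $(h,h^{-1}gh)$. The two feet of a cap or cup carry mutually inverse elements. For an ordinary diagram these are the Wirtinger relations, so colourings are representations of the fundamental group of the tangle complement.

**Lemma 2.2.** *Colourings of $\sigma D$ with top $v$ and bottom $u$ are in bijection with colourings of $D$ with top $v\alpha_n$ and bottom $u\alpha_m$. Here $n$ and $m$ are the numbers of top and bottom endpoints.*

*Proof.* It suffices to treat one letter. For a braid, use $\operatorname{Ad}(\sigma\beta)\alpha_n=\alpha_n\operatorname{Ad}(\beta)$.

For $\cap_if_i$, the condition on $(v,u)$ is $u\operatorname{Ad}(f_i^{-1})d_i=ve_i$ on $\mathbf F_{n+1}$. Compose with $\alpha_{n+1}$ and apply (1). The condition becomes $(u\alpha_{n+2})d_i=(v\alpha_n)e_i$, which is the condition for $\cap_i$. For a cup, exchange $u$ and $v$. ∎

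For finite $G$, let $N_G(D)$ be the matrix whose $(v,u)$ entry counts colourings with top $v$ and bottom $u$. It is multiplicative under composition and locally constant in the braids of $D$. Every profinite move is a limit of ordinary moves, so $N_G$ is an invariant of profinite tangles.

A local knot gives a diagonal matrix with positive diagonal entries. This is clear for ordinary knots, and follows in general by local constancy. So $N_G$ extends, with rational entries, to string links with local knots inverted. Lemma 2.2 applied to a zigzag shows that $N_G(\Lambda_\sigma)$ is the identity matrix. Therefore every 2-component string link $T$ satisfies
$$N_G(\sigma\cdot T)(v,u)=N_G(T)(v\alpha,u\alpha).\tag{4}$$

### 2.4. The colourings of $S$

Call the top colours $(x,y)$. Below the cap we have $(x,x',x'^{-1},y)$ for some $x'$. Put $w=x'^{-1}xx'$. Below $s_1s_3^2$, the first three colours are $x'$, $w$ and $y^{-1}x'^{-1}y$. The cup imposes $x'=ywy^{-1}$. So colourings are freely parametrized by $(y,w)$, and the top $(x,y)$ and bottom $(x',y')$ are given by
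$$x'=ywy^{-1},\qquad y'=wyw^{-1},\qquad x=x'wx'^{-1}.\tag{5}$$

Let $\mathbf H$ be the completed free group on $y,w$. Let $\iota:\mathbf F\to\mathbf H$ be the top map defined by (5). It induces an isomorphism of abelianizations.

## 3. Four conjugacy classes determine an outer automorphism

**Proposition 3.1.** *Let $\theta$ be an automorphism of the free profinite group $\Pi$ on $p,q$. If $\theta$ preserves each of the conjugacy classes of $p$, $q$, $pq$ and $pq^{-1}$, then $\theta$ is inner.*

*Proof.* Put $e=pq^{-1}$. After composing with an inner automorphism, we may assume that $\theta(e)=e$. Note that $\theta$ acts trivially on the abelianization.

View $\Pi$ as the profinite fundamental group of a pair of pants with boundary classes $p$, $q$ and $(pq)^{-1}$. Then $e$ is a figure-eight curve with lobes $p$ and $q^{-1}$. Take its transverse double point as the base point.

Let $U\subset\Pi$ be an open characteristic subgroup contained in the kernel of the map $\Pi\to\mathbb Z/3$ given by $p,q\mapsto1$. Such subgroups form a neighbourhood basis of the identity. Put $Q=\Pi/U$, and let $E\subset Q$ be generated by the image of $e$. Let $\Sigma$ be the closed surface obtained from the corresponding cover by filling every boundary circle with a disc.

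The fibre over the base point is $Q$. For $v\in Q$, let $C_v$ be the closed lift of $e^{|E|}$ starting at $v$. It passes successively through $v,\ vp,\ ve,\ vep,\dots$

At each point $u\in Q$ exactly two branches of these lifts cross. One belongs to $C_u$ and the other to $C_{up^{-1}}$. In this order, the sign of the crossing is independent of $u$. There are no other crossings. Thus, with one global sign,
$$C_1\cdot C_v=\pm\big(|E\cap vEp|-|Ep\cap vE|\big).$$
The first set is non-empty exactly when $v\in Ep^{-1}E$, and the second exactly when $v\in EpE$. These double cosets have different images in $\mathbb Z/3$. Hence, for a prime $\ell>|Q|$,
$$C_1\cdot C_v\not\equiv0\pmod\ell\iff v\in EpE\cup Ep^{-1}E.\tag{6}$$
In particular, $\Sigma$ has positive genus.

The profinite completion of $\pi_1\Sigma$ is the quotient of $U$ by the closed subgroup generated by the intersections of $U$ with all conjugates of $p^{\widehat{\mathbb Z}}$, $q^{\widehat{\mathbb Z}}$ and $(pq)^{\widehat{\mathbb Z}}$. By hypothesis, $\theta$ induces an automorphism of this quotient.

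Surface groups are good [Se, I §2.6], so the mod $\ell$ cohomology ring of this quotient is $H^*(\Sigma;\mathbb F_\ell)$. Since $H^2$ is one-dimensional, $\theta$ multiplies the cup product on $H^1$ by a non-zero scalar. The same then holds for the intersection form on $H_1(\Sigma;\mathbb F_\ell)$.

The class of $C_v$ is represented by $\tilde v\,e^{|E|}\,\tilde v^{-1}$, for any lift $\tilde v\in\Pi$ of $v$. So $\theta[C_v]=[C_{\theta(v)}]$. Apply (6) with $v=p$. It shows that $\theta(p)$ lies in $EpE\cup Ep^{-1}E$ modulo $U$. The map to $\mathbb Z/3$ selects $EpE$.

This holds for every $U$. By compactness, $\theta(p)=e^ipe^j$ with $i,j\in\widehat{\mathbb Z}$. Abelianizing gives $j=-i$. So $\theta$ agrees with $\operatorname{Ad}(e^i)$ on the generators $p$ and $e$. ∎

Together with Lemma 2.1, this already sharpens Belyi's theorem: no non-trivial element of $\widehat{GT}$ fixes the conjugacy class of the figure-eight loop $xy^{-1}$. Indeed, such an element has $\lambda=1$ by abelianization, so it fixes all four classes.

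## 4. Proof of Theorem 1

Suppose that $N_G(\sigma\cdot S)=N_G(S)$ for every finite group $G$. We show that $\sigma=1$. Summing (4) over $u$ gives, for every $v:\mathbf F\to G$,
$$\#\{\phi:\mathbf H\to G\mid\phi\iota=v\}=\#\{\phi:\mathbf H\to G\mid\phi\iota=v\alpha\}.\tag{7}$$

**Step 1. There is an automorphism $\theta$ of $\mathbf H$ with $\theta\iota=\iota\alpha$.**

We use Lovász's counting argument. The maps $v$ and $v\alpha$ have the same image. Sort the homomorphisms $\phi$ by their images and induct on $|G|$. This shows that (7) also holds when only surjective $\phi$ are counted.

Let $\mathbf H_k$ be the intersection of the open normal subgroups of index at most $k$. Let $\pi_k:\mathbf H\to G_k=\mathbf H/\mathbf H_k$ be the projection. Taking $v=\pi_k\iota$ gives a surjection $\phi:\mathbf H\to G_k$ with $\phi\iota=\pi_k\iota\alpha$.

The normal subgroups of $G_k$ of index at most $k$ intersect trivially, so $\phi$ kills $\mathbf H_k$. Thus $\phi=\theta_k\pi_k$ for an automorphism $\theta_k$ of $G_k$. The sets of all such $\theta_k$ form an inverse system of non-empty finite sets. An element of the limit is the required $\theta$.

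**Step 2. An identity for all representations.**

Put $g=wy^{-1}$, so that $g,w$ is a basis of $\mathbf H$. Let $R$ be a finite commutative ring, and let $\rho:\mathbf H\to GL_d(R)$ be a representation. Consider crossed homomorphisms $\delta:\mathbf H\to R^d$ that vanish on $\iota(\mathbf F)$. Since $\theta$ preserves $\iota(\mathbf F)$, the map $\delta\mapsto\delta\theta$ is a bijection from those for $\rho$ to those for $\rho\theta$.

A crossed homomorphism is freely determined by $\delta(y)$ and $\delta(w)$. If $\delta(y)=0$, then (5) gives $\delta(x')=y\,\delta(w)$ and
$$\delta(x)=(1-x)\,\delta(x')+x'\,\delta(w)=(y+x'-xy)\,\delta(w).$$
We have $x'=yg$ and $xy=ygwg^{-1}$. So in the group ring,
$$y+x'-xy=yg\,(1+g-w)\,g^{-1}.$$
Therefore
$$\big|\ker\big(1+\rho(g)-\rho(w)\big)\big|=\big|\ker\big(1+\rho\theta(g)-\rho\theta(w)\big)\big|.\tag{8}$$

**Step 3. We have $\lambda=1$.**

On the abelianization, $\theta$ is multiplication by $\lambda$. In (8), take $d=1$, $R=\mathbb F_\ell$, $\rho(g)=n$ and $\rho(w)=n+1$, where $1\le n\le\ell-2$. This gives $(n+1)^\lambda=n^\lambda+1$ in $\mathbb F_\ell$.

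By induction, $n^\lambda=n$ for all $n\in\mathbb F_\ell^\times$. So $\lambda\equiv1\pmod{\ell-1}$ for every prime $\ell$. Every positive integer divides some $\ell-1$, so $\lambda=1$.

**Step 4. The automorphism $\theta$ preserves the conjugacy classes of $g$, $w$ and $gw$.**

Let $\rho$ be a representation over a finite field $k$, and put
$$P_\rho(s,t)=\det\big(1+s\rho(g)+t\rho(w)\big).$$
Let $\tau,c$ be non-zero elements of a finite extension $k'$ of $k$. Over $R=k'[\epsilon]/(\epsilon^N)$, twist $\rho$ by the character
$$g\mapsto\tau+\epsilon,\qquad w\mapsto-c(\tau+\epsilon).$$
By Step 3, this character is invariant under $\theta$. Apply (8) to the twisted representation.

By Smith normal form over $k'[[\epsilon]]$, for large $N$ the kernel on the left of (8) has $k'$-dimension equal to the order of vanishing of $P_\rho(T,cT)$ at $T=\tau$. The same holds on the right, with $\rho\theta$ in place of $\rho$.

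Hence $P_\rho(T,cT)$ and $P_{\rho\theta}(T,cT)$ have the same non-zero roots in $\bar k$, with multiplicities. Both have constant term $1$, so they are equal. As $c\in\bar k^\times$ is arbitrary, $P_\rho=P_{\rho\theta}$.

The coefficients of $s$, $t$ and $st$ in $P_\rho$ are
$$\operatorname{tr}\rho(g),\qquad \operatorname{tr}\rho(w),\qquad \operatorname{tr}\rho(g)\operatorname{tr}\rho(w)-\operatorname{tr}\rho(gw).$$
So $\theta$ preserves the traces of $g$, $w$ and $gw$ in every such $\rho$. Traces over a splitting field of characteristic prime to the group order separate the conjugacy classes of a finite group. Thus $\theta$ preserves the three classes in every finite quotient of $\mathbf H$. By compactness, it preserves them in $\mathbf H$.

**Step 5. Conclusion.**

The element $gw^{-1}$ is conjugate to $y^{-1}$, whose class is preserved by Lemma 2.1(1). By Proposition 3.1, $\theta=\operatorname{Ad}(\gamma)$ for some $\gamma\in\mathbf H$. Since $\theta$ fixes $\iota(z)$, fact (C) gives $\gamma=\iota(z^k)$ for some $k\in\widehat{\mathbb Z}$. Thus $\iota\alpha=\iota\operatorname{Ad}(z^k)$.

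The elements $\iota(x)$ and $\iota(y)$ do not commute, so they freely generate a subgroup of the discrete free group on $y,w$. By M. Hall's theorem, the profinite topology of a free group induces the full profinite topology on each finitely generated subgroup. So $\iota$ is injective on $\mathbf F$.

Hence $\alpha$ is inner, and $\sigma=1$ by Lemma 2.1(3). ∎

## 5. Centralizers of special derivations

The argument of §4 has no prounipotent analogue, because $1+g-w$ is invertible in every unipotent representation. We use the following computation instead.

Let $L$ be the completed free Lie algebra over $K$ on $a,b$. A continuous derivation $D$ is *special* if
$$D(a)\in[a,L],\qquad D(b)\in[b,L],\qquad D(a+b)=0.$$
The special derivations form a Lie algebra $K\operatorname{ad}(a+b)\oplus\mathfrak s$. The first summand is central, and $\mathfrak s$ consists of the special derivations that raise degree by at least two.

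An element $D\in\mathfrak s$ is determined by the unique $q_D\in[L,L]$ with $D(b)=[b,q_D]$. The *depth* of a Lie monomial is its degree in $b$.

**Proposition 5.1.** *Let $E\in\mathfrak s$, and suppose that $q_E$ has a non-zero term of depth one. Then the centralizer of $E$ in $\mathfrak s$ is $KE$.*

We first solve a functional equation. Fix $n\ge1$ and put $\varepsilon(\xi,\eta)=(\xi-\eta)^{2n}$.

**Lemma 5.2.** *Let $h\ne0$ be a homogeneous polynomial of degree $d\ge1$ in $m\ge2$ variables. Assume that $h$ is invariant under cyclic permutation and under simultaneous translation of its variables. Assume also that*
$$\sum_{j=1}^{m-1}h(\xi_1,\dots,\xi_j,\xi_j,\dots,\xi_{m-1})=0\tag{9}$$
*and, with indices modulo $m+1$,*
$$\sum_{k=0}^{m}\big(\varepsilon(\xi_k,\xi_{k+1})-\varepsilon(\xi_{k-1},\xi_k)\big)\,h(\xi_0,\dots,\widehat{\xi_k},\dots,\xi_m)=0.\tag{10}$$
*Then $m=2$ and $d=2n$.*

*Proof.* For $p=(p_1,\dots,p_s)\in K^s$ and $\nu\in\mathbb Z_{\ge0}^s$, let $p^\nu$ be the sequence consisting of $\nu_1$ copies of $p_1$, then $\nu_2$ copies of $p_2$, and so on. With indices modulo $s$, put
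$$H_p(t_1,\dots,t_s)=\sum_{|\nu|=m}h(p^\nu)\,t^\nu,\qquad c_i=\varepsilon(p_i,p_{i+1})-\varepsilon(p_{i-1},p_i).$$
Setting $t_i=0$ in $H_p$ amounts to omitting $p_i$.

Evaluate (10) at $p^\nu$, where $|\nu|=m+1$ and every $\nu_i\ge1$. The coefficients along the $i$th block telescope to $c_i$. We obtain:

> $(*)$ No monomial of $W_p=(c_1t_1+\dots+c_st_s)H_p$ is divisible by $t_1\cdots t_s$.

*Two blocks.* By homogeneity and translation invariance,
$$h(p^{(i,m-i)})=\gamma_i\,(p_1-p_2)^d,\qquad \gamma_0=\gamma_m=0.$$
Equation (9) gives $i\gamma_{i+1}+(m-1-i)\gamma_i=0$. Therefore
$$H_{(p_1,p_2)}=\gamma_1\,(p_1-p_2)^d\,t_1t_2\,(t_2-t_1)^{m-2}.\tag{11}$$

*The constant $\gamma_1$ is non-zero.* Suppose that $\gamma_1=0$. We show by induction on $s$ that all $H_p$ vanish. The case $s=2$ is (11).

For $s\ge3$, the induction hypothesis makes $H_p$ divisible by $t_1\cdots t_s$. By $(*)$, $W_p=0$. For generic $p$ we have $c_2\ne0$. So $H_p=0$ for generic $p$, and hence for all $p$. Taking $s=m$ gives $h=0$, a contradiction.

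*Three blocks.* Let $s=3$, and put
$$u_1=p_2-p_3,\quad u_2=p_3-p_1,\quad u_3=p_1-p_2,\quad A_i=u_i^{2n}.$$
Then $c_1=A_3-A_2$, and cyclically. In particular $\sum c_iA_i=0$.

By $(*)$ and $h(\xi,\dots,\xi)=0$, each monomial of $W_p$ involves exactly two of the variables $t_i$. So $W_p=\sum_i W_p|_{t_i=0}$. By (11) and cyclic invariance,
$$W_p=\gamma_1\sum_{\rm cyclic}u_1^d\,(c_2t_2+c_3t_3)\,t_2t_3\,(t_3-t_2)^{m-2}.$$
Substitute $t_i=A_i$. The left side vanishes, and $c_2t_2+c_3t_3$ becomes $-c_1A_1$. Dividing by $-\gamma_1A_1A_2A_3$ gives
$$u_1^dc_1^{m-1}+u_2^dc_2^{m-1}+u_3^dc_3^{m-1}=0\quad\text{whenever }u_1+u_2+u_3=0.\tag{12}$$

Take $(u_1,u_2,u_3)=(\tau,1,-1-\tau)$. Modulo $\tau^2$, equation (12) reads
$$(-1)^{m-1}(1+\tau)^{2n(m-1)}+(-1)^d(1+\tau)^d\equiv0 .$$
Hence $d=2n(m-1)$.

Put $B_i=A_ic_i$. Then $\sum B_i=0$, and (12) becomes $\sum B_i^{m-1}=0$. The ratio $B_1/B_3$ is a non-zero rational function of $\tau$ that vanishes at $0$, so it is not constant. Therefore the polynomial $T^{m-1}+(-1-T)^{m-1}+1$ vanishes identically. At $T=1$ this gives $(-2)^{m-1}=-2$. So $m=2$ and $d=2n$. ∎

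*Proof of Proposition 5.1.* Order bidegrees first by depth and then by degree in $a$. For $0\ne D\in\mathfrak s$, let $q$ be the lowest bihomogeneous term of $q_D$. Let $m-1\ge1$ be its depth and $d\ge1$ its degree in $a$.

We use the standard encoding of words by polynomials (see [Br]):
$$a^{i_0}b\,a^{i_1}\cdots b\,a^{i_k}\longmapsto\xi_0^{i_0}\xi_1^{i_1}\cdots\xi_k^{i_k}.$$
Let $h(\xi_0,\dots,\xi_{m-1})$ encode $q$.

The derivation $a\mapsto1$, $b\mapsto0$ of the free associative algebra kills $[L,L]$. This says that $h$ is translation invariant. The derivation $a\mapsto0$, $b\mapsto1$ also kills $[L,L]$. This gives (9).

Since $[b,q]\in[a,L]$, the polynomial $h(\xi_1,\dots,\xi_m)-h(\xi_0,\dots,\xi_{m-1})$ is divisible by $\xi_0-\xi_m$. So $h$ is cyclically invariant.

Applied to $E$, this shows that the lowest term of $q_E$ is a non-zero multiple of $e=\operatorname{ad}_a^{2n}b$ for some $n\ge1$. The element $e$ is encoded by $\varepsilon$.

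Now suppose that $[D,E]=0$. Let $\partial_q$ be the derivation $a\mapsto0$, $b\mapsto[b,q]$. It is the lowest bihomogeneous component of $D$, because $D(a)=-D(b)$ raises depth by one more than $D(b)$ does. Hence $[\partial_e,\partial_q]=0$. Evaluating on $b$ gives
$$\partial_eq-\partial_qe+[e,q]=0.$$
Write $h_k=h(\xi_0,\dots,\widehat{\xi_k},\dots,\xi_m)$. The three terms are encoded as follows:
$$\begin{aligned}\partial_eq&\ \mapsto\ \sum_{k=1}^{m-1}\big(\varepsilon(\xi_k,\xi_{k+1})-\varepsilon(\xi_{k-1},\xi_k)\big)h_k,\\ \partial_qe&\ \mapsto\ \varepsilon(\xi_0,\xi_m)(h_0-h_m),\\ [e,q]&\ \mapsto\ \varepsilon(\xi_0,\xi_1)h_0-\varepsilon(\xi_{m-1},\xi_m)h_m .\end{aligned}$$
The resulting equation is (10). By Lemma 5.2, $q$ is a multiple of $e$.

Thus every non-zero $D$ in the centralizer has a non-zero coefficient of $e$ in $q_D$. This coefficient is a linear functional, so the centralizer is one-dimensional. ∎

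## 6. Proofs of Theorem 2 and the Corollary

In this section $\mathbf F$ is the prounipotent completion over $K$ of the free group $F$ on $x,y$.

### 6.1. The Artin representation

By Stallings' theorem, a diagram of an ordinary 2-component string link $T$ has a unique $\mathbf F$-colouring whose top is the identity. Its bottom is an automorphism $A(T)$ of $\mathbf F$. This automorphism fixes $xy$ and sends $x$ and $y$ to conjugates of themselves.

The map $A$ is multiplicative and is trivial on local knots. Milnor's string link invariants are of finite type [BN, HM]. So $A$ extends to a continuous algebra homomorphism from proalgebraic string links to linear endomorphisms of the completed group algebra $K[[F]]$.

**Lemma 6.1.** *For ordinary $T$ and $\sigma\in GT(K)$, the maps $A(\sigma\cdot T)$ and $\alpha A(T)\alpha^{-1}$ agree on $x$ and $y$.*

*Proof.* We first show that, for any string link diagram $D$ with proalgebraic braids, an $\mathbf F$-colouring with top $(x,y)$ has bottom $(A(D)x,A(D)y)$.

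Fix the shape of $D$, including the permutations, and let its braids vary. Let $\Gamma_k$ denote the lower central series of $\mathbf F$. Follow each strand from its top endpoint. A cap or cup inverts its colour. A braid conjugates its colour by an element that depends polynomially on the braid and on the colours at that level.

Conjugation modulo $\Gamma_{k+1}$ depends only on the conjugating element modulo $\Gamma_k$. By induction on $k$, all the colours modulo $\Gamma_k$ of such a colouring, if one exists, are given by fixed polynomial functions of the braids.

Modulo each power of the augmentation ideal, $A(D)x$ and $A(D)y$ are also polynomial functions of the braids. They agree with the functions giving the bottom colours on ordinary braids, which are Zariski dense. This proves the claim.

Now let $D$ be an ordinary diagram of $T$. It has a colouring with top $\alpha$ and bottom $\alpha A(T)$. By Lemma 2.2, $\sigma D$ has a colouring with top the identity and bottom $\alpha A(T)\alpha^{-1}$. Finally $A(\sigma\cdot T)=A(\sigma D)$, because the local factors in (3) have augmentation $1$. ∎

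### 6.2. A determinant

Choose a special expansion [AET, Ma]. This is an identification of the Lie algebra of $\mathbf F$ with $L$ under which $\log x$ and $\log y$ are conjugate to $a$ and $b$, and $\log(xy)=a+b$.

If an automorphism of $L$ fixes $a+b$ and sends $a$ and $b$ to conjugates of themselves, then its logarithm is a special derivation [AT]. This applies to $A(S)$, and to $\alpha$ when $\lambda=1$.

Let $L'\supset L''$ be the first two closed derived subalgebras. Then $L'/L''$ is a free $K[[a,b]]$-module with basis $[a,b]$. An automorphism $\phi$ that is trivial on $L/L'$ acts on this module by multiplication by a series $J(\phi)$. A special derivation $D$ acts by multiplication by a series $j(D)$. The following properties are immediate:

* $J$ is multiplicative, and $J(\exp D)=\exp j(D)$.
* $\log J$ of an inner automorphism is a linear form, and $j(\operatorname{ad}(a+b))=a+b$.
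* $J(\psi\phi\psi^{-1})$ is obtained from $J(\phi)$ by the linear substitution that $\psi$ induces on $L/L'$.
* If $D\in\mathfrak s$ and $q_D$ has no term of depth one, then $b^2$ divides $j(D)$.

Put $X=e^a$ and $Y=e^b$. The series $J(A(S))$ is essentially the determinant of the Gassner matrix of $S$ (compare [KLW]).

**Lemma 6.2.** $\displaystyle J(A(S))=\frac{X+Y-1}{X+Y-XY}.$

*Proof.* In the prounipotent case $\iota$ is an isomorphism, so the relations (5) hold in $\mathbf F$. Let $\delta:\mathbf F\to K[[a,b]]^2$ be the abelianized Fox derivative with respect to $y,w$. It satisfies $\delta(gh)=\delta g+\bar g\,\delta h$, where $\bar w=X$ and $\bar y=Y$. It induces a module homomorphism on $\mathbf F'/\mathbf F''\cong L'/L''$. For group commutators $(g,h)=ghg^{-1}h^{-1}$,
$$\delta(g,h)=(1-\bar h)\,\delta g+(\bar g-1)\,\delta h.$$

Put $\kappa=\delta(w,y)\ne0$. By (5),
$$\delta x'=\delta w-\kappa,\qquad\delta y'=\delta y+\kappa,\qquad\delta x=\delta w-(1-X)\kappa.$$
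Therefore $\delta(x',y')=(X+Y-1)\kappa$ and $\delta(x,y)=(X+Y-XY)\kappa$. Since $A(S)$ sends the commutator $(x,y)$ to $(x',y')$, the formula follows. ∎

### 6.3. Proof of Theorem 2

Suppose that $\sigma\cdot S=S$. By Lemma 6.1, $\alpha$ commutes with $A(S)$. Write $J=J(A(S))$. Lemma 6.2 gives
$$\log J=a+b+(X+X^{-1}-2)\,b+O(b^2).\tag{13}$$
Conjugation by $\alpha$ multiplies the linear term $a+b$ by $\lambda$. Hence $\lambda=1$.

By (13), $\log A(S)=\operatorname{ad}(a+b)+E$, where $E\in\mathfrak s$ and $b^2$ does not divide $j(E)$. So $q_E$ has a non-zero term of depth one. Since $\log\alpha$ commutes with $E$, Proposition 5.1 gives
$$\log\alpha=c\operatorname{ad}(a+b)+tE\qquad\text{for some }c,t\in K.$$
Thus $\log J(\alpha)$ equals $t\log J$ plus a linear form.

By Lemma 2.1(2), $\log J(\alpha)$ is invariant, modulo linear forms, under $(a,b)\mapsto(b,-a-b)$. Suppose that $t\neq0$. Then the logarithm of
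$$R=\frac{J\big(Y,(XY)^{-1}\big)}{J(X,Y)}=\frac{XY^2-XY+1}{XY^2-Y+1}\cdot\frac{X+Y-XY}{X+Y-1}$$
is linear in $a,b$. Since $X$ and $Y$ are algebraically independent, the rational function $X R^{-1}\,\partial R/\partial X$ is then constant. This is impossible, because $R$ has a pole along $X+Y=1$.

So $t=0$ and $\alpha$ is inner. By Lemma 2.1(3), $\sigma=1$. ∎

### 6.4. Proof of the Corollary

Horizontal associators over $K$ form a torsor under $GT_1(K)$ [Dr]. Each $Z_\Phi$ is injective on proalgebraic string links, and $Z_{\Phi\bullet\sigma}(T)=Z_\Phi(\sigma\cdot T)$; see [F2] and [KN, §3.2]. The first assertion therefore follows from Theorem 2.

The coefficients of $Z_\Phi(S)$ are polynomials over $\mathbb Q$ in those of $\Phi$. Let $k\subset\mathbb C$ be the countable field that they generate. Each $\tau\in\operatorname{Aut}(\mathbb C/k)$ satisfies $Z_{\tau\Phi}(S)=Z_\Phi(S)$, so $\tau\Phi=\Phi$. The fixed field of $\operatorname{Aut}(\mathbb C/k)$ is $k$. Hence the coefficients of $\Phi$ lie in $k$.

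Finally, the coefficients of the KZ associator are rational linear combinations of normalized multiple zeta values, and each of these values occurs as a coefficient up to sign [F2, §1.3]. ∎

## 7. Knots: proof of Theorem 3

Furusho's group $\operatorname{Frac}\widehat{\mathcal K}$ is the group of fractions of the monoid of profinite knots under connected sum. It carries the quotient topology coming from diagrams. By [F1, Theorem 2.41], $\widehat{GT}$ acts continuously on it by group automorphisms. So the action descends to $\overline{\mathcal K}$.

For a closed one-component diagram $D$ with $m(D)$ caps, the action is
$$\sigma\cdot[D]=[\sigma D]\,\Lambda_\sigma^{\,1-m(D)}.\tag{14}$$
Since $\sigma$ fixes the unknot, $\Lambda_\sigma=[\sigma U]$ for every ordinary diagram $U$ of the unknot with two caps.

Complex conjugation is the element $c=(-1,1)$ of $\widehat{GT}$. It sends $s_i$ to $s_i^{-1}$ and fixes caps and cups. Thus $\Lambda_c=1$ and $c\cdot[D]=[cD]$. On ordinary diagrams, $c$ is reflection in the plane of the page.

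There is a second way to form a mirror image, namely reflection in a horizontal plane. Let $hD$ be obtained from $D$ by reversing the word, exchanging $\cap_i$ with $\cup_i$, and inverting every braid. The orientation is carried along by the reflection. This makes sense for profinite diagrams. Formula (2) shows that
$$h(\sigma D)=\sigma(hD),\qquad m(hD)=m(D).\tag{15}$$

For ordinary $D$, the oriented knots $cD$ and $hD$ differ by a rotation of $\mathbb R^3$, so they are isotopic. The maps $D\mapsto[cD]$ and $D\mapsto[hD]$ are continuous, ordinary diagrams are dense, and $\overline{\mathcal K}$ is Hausdorff. Hence
$$c\cdot[D]=[hD]\quad\text{in }\overline{\mathcal K}\text{, for every profinite knot diagram }D.\tag{16}$$

The diagram $hU$ is again an ordinary unknot diagram with two caps. So in $\overline{\mathcal K}$,
$$c\cdot\Lambda_\sigma=[h\sigma U]=[\sigma hU]=\Lambda_\sigma.$$
Using (14), (15) and (16), we obtain
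$$c\cdot(\sigma\cdot[D])=[h\sigma D]\,\Lambda_\sigma^{1-m(D)}=[\sigma hD]\,\Lambda_\sigma^{1-m(hD)}=\sigma\cdot(c\cdot[D]).$$
The classes $[D]$ generate $\overline{\mathcal K}$. This proves the first assertion.

The kernel of the action of $G_{\mathbb Q}$ on $\overline{\mathcal K}$ is closed, because the action is continuous and $\overline{\mathcal K}$ is Hausdorff. Let $M$ be its fixed field. Then $c$ is central in $\mathrm{Gal}(M/\mathbb Q)$, and hence in $\mathrm{Gal}(M(i)/\mathbb Q)$. The real subfield $M^+$ of $M(i)$ is therefore Galois over $\mathbb Q$, so it is totally real. It follows that $M\subset M^+(i)\subset\mathbb Q^{\rm CM}$. ∎
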